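\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{context}[theorem]{Context}
\newtheorem{problem}{Problem}[section]

\newcommand{\forces}{\Vdash}
\newcommand{\lbv}{[\![}
\newcommand{\rbv}{]\!]}
\newcommand{\bV}{{\bf V}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\Qsc}{{\mathbb Q}^{\rm sc}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
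\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\RO}{{\rm RO}}
\newcommand{\lh}{{\rm lh}}
\newcommand{\rng}{{\rm rng}}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown\!}
\newcommand{\seg}{\vartriangleleft}

\begin{document}

\title{Sweetness works only for category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The meager ideal is the only Souslin ccc ideal whose old members can always
be covered within a class of ccc forcing notions closed under amalgamation.
Thus no notion of sweetness, however weak, extends Shelah's construction for
the Baire property to a second ideal. We also refute a conjecture of
Ros{\l}anowski and Shelah on sour iterations and answer two more of their
questions.
\end{abstract}

\maketitle

\section{Introduction}
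Shelah \cite{Sh176} removed the inaccessible cardinal from Solovay's theorem
on the Baire property. His proof uses a class of ccc forcing notions, the
sweet ones, with two features. The class is closed under amalgamation, which
gives homogeneity. And each member extends to a member which makes the union
of the old meager sets meager. Stern \cite{St} found a wider class of this
kind, the topologically sweet forcing notions.

Ros{\l}anowski and Shelah \cite{RS04} proposed to classify definable ccc
forcing notions and their ideals along these lines. They asked for weaker
notions of sweetness, isolated {\em sourness\/} as the obstruction, and
prepared a construction which treats, together with category, every Souslin
ccc ideal that has a sweet enough amoeba forcing. Our first and main theme is
to determine which ideals can be so treated. The answer does not depend on
the notion of sweetness.
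\medskip

\noindent{\bf Main Theorem.} {\em Let $\cI$ be the ideal of a Souslin ccc
forcing notion $\bP$ with a generic real (see \ref{context}). The following
are equivalent.
\begin{enumerate}
\item[(a)] $\bP$ is equivalent to the Cohen forcing $\bC$.
\item[(b)] There is a class $\cS\ni\bC$ of ccc forcing notions, closed under
products and under amalgamations over $\bC$, such that every $\bQ\in\cS$
embeds completely in a member of $\cS$ forcing that the union of the sets
from $\cI$ coded in $\bV^\bQ$ is $\cI$--small.
\end{enumerate}}
\medskip

More precisely, if $\bP$ is not Cohen and $\bR$ is {\em any\/} ccc forcing
which adds a Cohen real and then covers the $\cI$--small sets, then $\bR^3$
has a non-ccc amalgamation over $\bC$. The closest earlier results concern
particular ideals. For measure the obstruction goes back to Shelah
\cite{Sh176} and Raisonnier \cite{Ra}. For forcing notions adding a Hechler
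real, covering already collapses $\omega_1$; see Brendle, Judah and Shelah
\cite{BJS} and Golshani, Horowitz and Shelah \cite{GHS}. In \cite{RS04}
certain creature forcings were shown to be sour. The constructions of
\cite{KS} and \cite{HS} avoid amalgamation, and they deal with non-ccc ideals
or with closures of ideals under unions of size $\aleph_1$.

The second theme is the role of products in this obstruction. It was
conjectured in the Epilogue of \cite{RS04} that each of the topologically
sweet creature forcings considered there has a finite {\em iteration\/} which
is sour over Cohen. We show that this is false. We also answer negatively the
question, asked in the same place, whether a definable ccc forcing which adds
a Cohen real must be topologically sweet or weakly sour over Cohen.

The third theme is the sweet forcing $\Qsc$ of scattered trees from
\cite{RS06}. We use it to show that no weakening of sweetness is preserved by
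compositions with the random forcing. We also prove that no finite support
iteration of the Hechler forcing adds a generic for $\Qsc$, which solves a
problem of \cite{RS06}.

Our theorems delimit a method. They do not compute the consistency strength of
the $\cI$--Baire property of projective sets, which is the last problem of
\cite{RS04}. We return to this in the {\em Epilogue}.

\subsection{The content of the paper}
Section 2 gives a sufficient condition for sourness. The Main Theorem is
proved in Section 3; its combinatorial core is an inequality for
cross-intersecting families of finite sets. Section 4 introduces mild forcing
notions, which are never sour over Cohen. Section 5 is about $\Qsc$. The last
section lists open problems.

\subsection{Notation}
As in \cite{RS04}, {\em the stronger of two conditions is the larger one}.
Boolean operations in $\RO(\bQ)$ have their usual meaning.
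\begin{enumerate}
\item $\Gamma$ is the name for the generic filter. $\bC$ and $\bB$ are the
Cohen and the random forcing notions. $\bQ^n$ is the $n$--fold product and
$\bQ^\omega$ is the finite support product.
\item For distinct $y,z\in 2^\omega$, $\Delta(y,z)$ is the least $n$ with
$y(n)\neq z(n)$. For $A\subseteq 2^\omega$ we let
$\Delta(A)=\{\Delta(y,z):y,z\in A,\ y\neq z\}$ and
$A\rest m=\{y\rest m:y\in A\}$.
\item A {\em distribution\/} is a probability measure with finite support.
\end{enumerate}

\section{A source of sourness}

\subsection{Amalgamations}
Suppose $\bP$ is completely embedded in $\RO(\bQ_0)$ and in $\RO(\bQ_1)$. A
condition $p\in\bP$ is a {\em reduction\/} of $q\in\bQ_\ell$ if every
extension of $p$ in $\bP$ is compatible with $q$. If $q$ is compatible with
$p$, then $q$ has a reduction extending $p$. The {\em amalgamation\/} consists
of the pairs $(q_0,q_1)$ which have a common reduction, ordered
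coordinatewise.

Complete embeddings of $\bC=2^{<\omega}$ correspond to {\em Cohen names}:
names $\dot\tau$ for a Cohen real over $\bV$ such that
$\lbv t\seg\dot\tau\rbv\neq 0$ for all $t\in 2^{<\omega}$. We use the
following terms of \cite{RS04} for arbitrary forcing notions.

\begin{definition}
$\bQ$ is {\em weakly sour over $\bP$} if some amalgamation of $\bQ$ with
itself over $\bP$ is not ccc. It is {\em sour over Cohen\/} if it has Cohen
names $\dot\tau_0,\dot\tau_1$ such that $\omega_1^\bV$ is countable in every
universe containing $\bV$--generic filters $G_0,G_1\subseteq\bQ$ with
$\dot\tau_0^{G_0}=\dot\tau_1^{G_1}$.
\end{definition}

Both properties pass from $\bQ$ to any forcing in which $\bQ$ embeds
completely.

\subsection{Sparse names}

\begin{definition}
A $\bQ$--name $\dot A$ for a subset of $2^\omega\cap\bV$ is {\em sparse\/} if
\begin{enumerate}
\item[(i)] the set $Y=\{y\in2^\omega:\lbv y\in\dot A\rbv\neq0\}$ is
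uncountable, and
\item[(ii)] for every $q\in\bQ$ and every sequence
$\langle J_k:k<\omega\rangle\in\bV$ of pairwise disjoint finite subsets of
$\omega$, there are $k$ and $q'\geq q$ with
$q'\forces\Delta(\dot A)\cap J_k=\emptyset$.
\end{enumerate}
\end{definition}

Applying (ii) to subsequences, we see that for a given $q$ all but finitely
many $k$ will do. The idea of playing a set of splitting levels against its
complement comes from \cite{Sh176}, \cite{Ra} and \cite{RS04}.

\begin{proposition}\label{sparse}
If $\bQ$ has a sparse name, then $\bQ\times\bC$ is weakly sour over Cohen and
$\bQ^\omega\times\bC$ is sour over Cohen.
\end{proposition}

\begin{proof}
In $\bV^\bQ$ consider the pairs $(m,s)$ such that $s\in2^{<\omega}$,
$m\leq\lh(s)$, and $s(n)=0$ for all $n\in\Delta(A)\cap[m,\lh(s))$. A stronger
pair has the same $m$ and a longer $s$. By (ii) the set $\Delta(A)$ is
co-infinite, so this forcing is countable and atomless. Its composition with
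$\bQ$ is therefore equivalent to $\bQ\times\bC$. Let $\dot\tau$ name the union
of the sequences $s$ in the generic filter.

We check that $\dot\tau$ is a Cohen name. Every initial segment is possible.
Let $(q,m,s)$ be a condition and let $D\in\bV$ be dense open in $2^{<\omega}$.
For $\ell\geq\lh(s)$, pad $s$ with zeros to length $\ell$ and extend the result
to $s_\ell\in D$. Infinitely many of the intervals $[\ell,\lh(s_\ell))$ are
pairwise disjoint, so some $q'\geq q$ forces that one of them misses
$\Delta(\dot A)$. For that $\ell$, $(q',m,s_\ell)$ is a stronger condition.

Put $\dot\tau_0=\dot\tau$ and $\dot\tau_1=1-\dot\tau$. For $y\in Y$ choose
$q_y\forces y\in\dot A$. Let $a_y=(q_y,0,\langle\rangle)$, let $t_y$ be a
reduction of $a_y$ for $\dot\tau_0$, and let $a_y'=(q_y,\lh(t_y),1-t_y)$. Then
$a'_y$ has a reduction for $\dot\tau_1$ extending $t_y$, so $(a_y,a'_y)$ is in
the amalgamation. Uncountably many $y$ have the same $m=\lh(t_y)$ and the same
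$y\rest m$. Let $y,z$ be two of them and $n=\Delta(y,z)\geq m$. Then
\begin{equation}\tag{$\boxplus$}
a_y\wedge a_z\forces\dot\tau_0(n)=0\quad\mbox{ and }\quad
a'_y\wedge a'_z\forces\dot\tau_1(n)=1.
\end{equation}
So these pairs form an uncountable antichain.

The forcing $\bQ^\omega$ adds copies $A_i$ ($i<\omega$) of $A$, and they cover
$Y$. Over it, force with the pairs $(s,e)\in2^{<\omega}\times\omega$, where
$(s',e')\geq(s,e)$ means that $s'\supseteq s$, $e'\geq e$, and $s'$ has no new
value $1$ on $\bigcup_{i<e}\Delta(A_i)$. Clause (ii) holds for finitely many
coordinates simultaneously. So, as above, this forcing is countable and
atomless and its generic real $\dot\tau$ is a Cohen name. For each $i$,
$\dot\tau$ vanishes almost everywhere on $\Delta(A_i)$. If
$\dot\tau^{G_0}=1-\dot\tau^{G_1}$, then each $\Delta(A_i^{G_0}\cap A_j^{G_1})$
is finite. Hence each $A_i^{G_0}\cap A_j^{G_1}$ is finite and $Y$ is countable.
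\end{proof}

\section{Covering a Souslin ccc ideal}

\subsection{The ideals}
We work with the ideals introduced in \cite{RS04}.

\begin{context}\label{context}
Let $\bH(n)$ be countable sets with at least two elements, and put
$\cX=\prod_n\bH(n)$ and $\cT=\bigcup_n\prod_{i<n}\bH(i)$. Let $\bP$ be a
Souslin ccc forcing notion and let $\langle p_\eta:\eta\in\cT\rangle$ be
conditions such that:
\begin{itemize}
\item $p_{\langle\rangle}$ is the weakest condition, and the
$p_{\eta\conc\langle a\rangle}$ form a maximal antichain above $p_\eta$;
\item each condition is compatible with two $p_\eta$'s of the same level;
\item if $p\perp q$, then some $p_\eta$ is compatible with $p$ but not with $q$.
\end{itemize}
These conditions define a name $\dot W$ for an element of $\cX$. The ideal
$\cI$ is generated by the Borel sets $B$ with $\forces\dot W\notin B$.
\end{context}

We use three standard facts, recorded in the Interlude of \cite{RS04}. First,
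$\RO(\bP)\cong{\rm Borel}(\cX)/\cI$, and this algebra is atomless. Second,
membership of a Borel code in $\cI$ is $\Delta^1_2$ and absolute. Third, if
every $p_\eta$ compatible with $q$ is compatible with $p$, then
$q\forces p\in\Gamma$.

\begin{definition}
An extension $\bW\supseteq\bV'$ {\em covers $\cI$ over $\bV'$} if, in $\bW$,
the union of the Borel sets from $\cI$ coded in $\bV'$ belongs to $\cI$.
\end{definition}

Identify $\cT$ with $\omega$. For $S\subseteq\cT$ let $C(S)$ be the closed set
of all $x\in\cX$ with no initial segment in $S$, and put
\[\cN=\{S\subseteq\cT:C(S)\notin\cI\}
=\{S\subseteq\cT:(\exists q\in\bP)(\forall\eta\in S)(q\perp p_\eta)\}.\]
This family is analytic and closed under subsets.

\begin{lemma}\label{cofinal}
If $\bP$ is not equivalent to $\bC$, then $(\cN,\subseteq)$ has no countable
cofinal subfamily.
\end{lemma}

\begin{proof}
Suppose that $\{S_n:n<\omega\}$ is cofinal and $q_n$ witnesses $S_n\in\cN$.
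For $p\in\bP$, the set $\{\eta:p\perp p_\eta\}$ is included in some $S_n$, and
then $q_n\forces p\in\Gamma$. So the atomless algebra $\RO(\bP)$ has a
countable dense subset.
\end{proof}

\begin{lemma}\label{capture}
Suppose that $\bW$ covers $\cI$ over $\bV'$ and has the same $\omega_1$. Let
$\langle S_\alpha:\alpha<\omega_1\rangle\in\bV'$ be a sequence of members of
$\cN$. Then, in $\bW$, some $S\in\cN$ includes $S_\alpha$ for uncountably many
$\alpha$.
\end{lemma}

\begin{proof}
Work first in $\bV'$. By the ccc, the joins $\bigvee_{\beta\geq\alpha}
C(S_\beta)$ in ${\rm Borel}(\cX)/\cI$ are eventually equal to one positive
Borel set $E$. For each $\alpha$ choose a countable
$u_\alpha\subseteq[\alpha,\omega_1)$ with
$E\setminus\bigcup_{\beta\in u_\alpha}C(S_\beta)\in\cI$.

In $\bW$ there is a positive Borel set $B\subseteq E$ missing all these small
sets. Give $B$ a finer Polish topology with the same Borel sets. After
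removing the small basic open sets, we may assume that all non-empty open
subsets of $B$ are positive. By the Baire theorem, for each $\alpha$ there is
$\beta\in u_\alpha$ such that $C(S_\beta)$ includes a non-empty basic open
subset of $B$. One basic set $U$ serves uncountably many $\beta$. If $S$ is
the union of those $S_\beta$, then $U\subseteq C(S)$, so $S\in\cN$.
\end{proof}

\subsection{Dominating reals}
Two lemmas reduce the problem to the case when $\cN$ is $F_\sigma$. The first
is akin to the link between dominating reals and the complexity of ccc ideals
in Zapletal \cite[\S3.8]{Za}. The second adapts the argument with almost
disjoint families known for the Hechler forcing; compare \cite{BJS} and
\cite{GHS}.

\begin{lemma}\label{fsigma}
If $\cN$ is not $F_\sigma$, then some condition of $\bP$ forces that there is
a dominating real over $\bV$.
\end{lemma}

\begin{proof}
By the Hurewicz theorem \cite[21.18]{Ke} there is a Cantor set
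$K\subseteq{\mathcal P}(\omega)$ such that $K\setminus\cN=\{D_n:n<\omega\}$ is
dense in $K$. For $s\in\omega^{<\omega}$ choose non-empty relatively clopen
sets $U_s\subseteq K$ and points $X_s\in U_s\setminus\cN$ so that
\[U_{s\conc\langle k\rangle}\subseteq\{S\in U_s:S\cap k=X_s\cap k\}\setminus
\{D_{\lh(s)}\}.\]
For $y\in\omega^\omega$ pick $S_y\in\bigcap_nU_{y\rest n}$. Then $S_y\in\cN$;
let $q_y$ witness this.

Since $X_s\notin\cN$, there is a name $\dot h(s)$ for the least $i\in X_s$
with $p_i\in\Gamma$. As $X_{y\rest n}\cap y(n)\subseteq S_y$, the condition
$q_y$ forces $y(n)\leq\dot h(y\rest n)$ for all $n$. Define
\[\dot g(n)=\max\{\dot h(s):s\in\omega^n,\ (\forall i<n)(s(i)\leq\dot g(i))\}.\]
Then $q_y\forces y\leq\dot g$, so all the values $\lbv y\leq^*\dot g\rbv$ are
non-zero. Any countably many of them have a lower bound of the same form. By
the ccc there is a least one, and it forces that $\dot g$ is dominating.
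\end{proof}

\begin{lemma}\label{dominating}
If some $p\in\bP$ forces that there is a dominating real, then
$\omega_1^\bV$ is countable in every generic extension which covers $\cI$ over
$\bV$.
\end{lemma}

\begin{proof}
Let $\dot g$ be the dominating real and let $\#:\omega^{<\omega}\to\omega$ be
one-to-one. Define an increasing $\dot d\in\omega^\omega$ with
$\dot d(n)>\dot g(\#(\dot d\rest n))$. For each $h:\omega^{<\omega}\to\omega$,
\begin{equation}\tag{$*$}
p\forces(\forall^\infty n)(\dot d(n)>h(\dot d\rest n)).
\end{equation}

For $q\geq p$ let $R_q$ be the infinite set of all $k$ such that $q$ does not
force $k\notin\rng(\dot d)$. The sets $R_q$ form an analytic family, and
conditions with almost disjoint $R_q$'s are incompatible. By Kechris' theorem
\cite{Ke77}, an analytic subset of $\omega^\omega$ is $\leq^*$--bounded or
includes the branches of a superperfect tree. A superperfect tree of
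increasing sequences has perfectly many branches with almost disjoint ranges:
extend one splitting node at a time, jumping above all numbers used so far.
By the ccc, the enumerations of the $R_q$'s are therefore bounded. Hence there
is a partition of $\omega$ into intervals $J_k$ such that each $R_q$ meets
almost all of them. It follows that for every infinite $a\subseteq\omega$,
$p$ forces that $\rng(\dot d)$ has infinite intersection with
$J_a=\bigcup_{k\in a}J_k$.

Fix an almost disjoint family $\cA\in\bV$ of size $\aleph_1$, and a Borel
function $f$ with $\forces\dot d=f(\dot W)$. In an extension covering $\cI$
there is a positive Borel set $B$, below $p$, such that $\rng(f(x))\cap J_a$
is infinite for all $x\in B$ and $a\in\cA$. The statement that $(*)$ holds for
all $h$ is $\Pi^1_2$, so it remains true. Thus the analytic set $f[B]$ is
strongly dominating: for each $h$ it contains some $d$ with
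$(\forall^\infty n)(d(n)>h(d\rest n))$. Every such analytic set includes the
branches of a Laver tree $L$ (see \cite{GRSS}, \cite{DR}).

For each $a\in\cA$, some node of $L$ extending the stem has all its successor
values in $J_a$. Otherwise $L$ would have a branch eventually avoiding $J_a$.
No node serves two members of $\cA$, so $\cA$ is countable.
\end{proof}

\subsection{A tree of distributions}
A {\em node\/} of a closed set $\cZ\subseteq{\mathcal P}(\omega)$ is a finite
initial segment of the characteristic function of a member of $\cZ$. A set $S$
{\em captures\/} a node $u$ if $u^{-1}[\{1\}]\subseteq S$. Note that if $S$
captures $u$, then it captures all initial segments of $u$.

\begin{lemma}\label{tree}
Let $\cN\subseteq{\mathcal P}(\omega)$ be an $F_\sigma$ family, closed under
subsets, with no countable cofinal subfamily. Then there are a non-empty closed
$\cZ\subseteq\cN$ and closed sets $\cW_i$ ($i<\omega$) covering $\cN$ such that
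\begin{enumerate}
\item[$(\circledast)$] for every $i$ and every node $u$ of $\cZ$ there is a
distribution on nodes of $\cZ$ extending $u$, under which each $S\in\cW_i$
captures mass at most $1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to get $1/2$ in place of $1/4$, since we may take two steps in
succession. Write $\cN=\bigcup_j\cN_j$, where each $\cN_j$ is compact and
closed under subsets.

The subfamilies of $\cN$ which lie below countably many members of $\cN$ form
a $\sigma$--ideal, and some $\cN_j$ is outside it. Remove from this $\cN_j$ all
its relatively open subsets which are in the $\sigma$--ideal, and call the
result $\cZ_1$. For each node $u$ of $\cZ_1$, the union of the members of
$\cZ_1$ passing through $u$ is not in $\cN$. Since each $\cN_j$ is closed, we
get:
\begin{enumerate}
\item[$(\oplus)$] for every node $u$ of $\cZ_1$ and every $j$ there is a finite
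set $F$ of nodes of $\cZ_1$ extending $u$, such that no member of $\cN_j$
captures all of $F$.
\end{enumerate}

Call $\cW\subseteq{\mathcal P}(\omega)$ {\em thin\/} if above every node of
$\cZ_1$ there is a distribution on nodes of $\cZ_1$ under which each member of
$\cW$ captures mass at most $1/2$. The closure of a thin set is thin. If $\cN$
is a countable union of thin sets, then $\cZ=\cZ_1$ works.

Otherwise some $\cN_j$ is not such a union. Removing open subsets as before,
we obtain a non-empty closed $\cZ_2\subseteq\cN$ with no thin non-empty
relatively open subset. We show that $\cZ=\cZ_2$ and $\cW_j=\cN_j$ work.

Let $v$ be a node of $\cZ_2$, let $O$ be the set of members of $\cZ_2$ passing
through $v$, and let $j<\omega$. Choose a node $u$ of $\cZ_1$ witnessing that
$O$ is not thin, and take $F$ from $(\oplus)$ for $u$ and $j$. Under every
distribution on $F$, some member of $O$ captures mass greater than $1/2$. By
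the minimax theorem there is a distribution on $O$ under which each $u'\in F$
is captured with probability at least $1/2$. Replace the sets in its support
by their initial segments of a length exceeding those of $v$ and of all
members of $F$. This gives a distribution on nodes $v'$ of $\cZ_2$ extending
$v$.

Any $S\in\cN_j$ fails to capture some $u'\in F$. Then $S$ captures no $v'$
which comes from a set capturing $u'$. So it captures mass at most $1/2$.
\end{proof}

\subsection{Two independent coverings}
Let $\mu$ be the law of a random subset of a finite set $N$ which contains
each point independently with probability $1/3$. The next inequality is of the
kind given by Frankl's random walk method; see \cite{FLST} for sharper results.
What matters here is that the bound does not depend on $N$.

\begin{lemma}\label{cross}
If $\cA,\cB\subseteq{\mathcal P}(N)$ and $|A\cap B|\geq t$ for all $A\in\cA$
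and $B\in\cB$, then $\mu(\cA)\mu(\cB)\leq4^{-t}$.
\end{lemma}

\begin{proof}
Use induction on $|N|$; the cases $N=\emptyset$ and $t=0$ are trivial. Fix a
point of $N$. Let $a_0,a_1$ be the conditional measures of $\cA$ given that
the point is absent or present, respectively, and define $b_0,b_1$ similarly.
Put $c_{ij}=4^ta_ib_j$. By induction, $c_{00},c_{01},c_{10}\leq1$ and
$c_{11}\leq4$. Also $c_{00}c_{11}=c_{01}c_{10}\leq1$. Hence
$4c_{00}+c_{11}\leq5$: this is clear if $c_{11}\leq1$, and otherwise follows
from $4/c_{11}+c_{11}\leq5$. Therefore
\[9\cdot4^t\mu(\cA)\mu(\cB)=4c_{00}+2c_{01}+2c_{10}+c_{11}\leq9.\qedhere\]
\end{proof}

\begin{theorem}\label{main}
Let $\bP,\cI$ be as in \ref{context}, with $\bP$ not equivalent to $\bC$. Let
$\bR=\bC*\dot{\mathbb A}$ be a ccc forcing such that $\bV^\bR$ covers $\cI$
over $\bV^\bC$. Then $\bR^2$ has a sparse name. Consequently $\bR^3$ is weakly
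sour over Cohen, and $\bR^\omega$ is sour over Cohen.
\end{theorem}

\begin{proof}
The extension $\bV^\bR$ also covers $\cI$ over $\bV$. So $\cN$ is $F_\sigma$
by \ref{dominating} and \ref{fsigma}. By \ref{cofinal} we may take $\cZ$ and
$\cW_i$ as in \ref{tree}. The inclusions
$\cZ\subseteq\cN\subseteq\bigcup_i\cW_i$ are $\Pi^1_2$, so they hold in all
generic extensions.

Present $\bC$ as the set of pairs $(m,\lambda)$, where $\lambda$ maps $2^m$ to
the nodes of $\cZ$. A pair $(m',\lambda')$ is stronger if $m'\geq m$ and
$\lambda'(\sigma)$ extends $\lambda(\sigma\rest m)$ for all $\sigma\in2^{m'}$.
This poset is countable. It is atomless, because by $(\circledast)$ the set
$\cZ$ has no isolated points. For $y\in2^\omega$ let
\[\dot S_y=\bigcup\big\{\lambda(y\rest m)^{-1}[\{1\}]:(m,\lambda)\in\Gamma
\big\}.\]
This set is included in a member of $\cZ$, so it belongs to $\cN$.

Apply \ref{capture} over $\bV^\bC$ to the sets $\dot S_y$, for $\aleph_1$ many
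$y\in\bV$. We get $r^*\in\bR$, $i<\omega$ and a name $\dot S$ such that $r^*$
forces that $\dot S\in\cW_i$ and that $\dot S_y\subseteq\dot S$ for
uncountably many $y\in\bV$. Let
\[\dot A=\{y\in2^\omega\cap\bV:r^*\in\Gamma\mbox{ and }\dot S_y\subseteq
\dot S\}.\]
Let $\dot A^*$ be the $\bR^2$--name for the intersection of the two copies of
$\dot A$. If $r\forces y\in\dot A$, then $(r,r)\forces y\in\dot A^*$. So
$\dot A^*$ satisfies clause (i) of the definition of sparseness.

\begin{claim}
For every $(r_0,r_1)\in\bR^2$ there is $t\geq1$ such that, for all large $m$,
some extension of $(r_0,r_1)$ forces $|\dot A^*\rest m|<t$.
\end{claim}

\begin{proof}[Proof of the claim]
We may assume that $r_0,r_1\geq r^*$, since otherwise we can force $\dot A^*$
to be empty. Fix $\ell<2$ and let $(m_\ell,\lambda_\ell)$ be the first
coordinate of $r_\ell$. For $\sigma\in2^{m_\ell}$ let $\rho_\sigma$ be the
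distribution given by $(\circledast)$ for $i$ and $\lambda_\ell(\sigma)$. Let
$F_\ell$ be the union of the supports of these distributions. We show that
$t=|F_0|+|F_1|$ works for every $m\geq m_0,m_1$.

Choose $\lambda:2^m\to F_\ell$ at random, with the values $\lambda(\sigma)$
independent and distributed according to $\rho_{\sigma\rest m_\ell}$. For each
outcome $\lambda$ fix $r_\ell^\lambda\geq r_\ell$ whose first coordinate
extends $(m,\lambda)$ and which decides the set $\Theta(\lambda)$ of those
nodes in $F_\ell$ that $\dot S$ captures. Some value $\Theta_\ell$ is taken
with probability at least $2^{-|F_\ell|}$. Let $\cA_\ell$ be the closure under
supersets of
\[\{\lambda^{-1}[\Theta_\ell]:\Theta(\lambda)=\Theta_\ell\}\subseteq
{\mathcal P}(2^m).\]
Since $\dot S$ is forced to be in the closed set $\cW_i$, we have
$\rho_\sigma(\Theta_\ell)\leq1/4$ for all $\sigma$. Thus, for the fixed set
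$\Theta_\ell$, the random set $\lambda^{-1}[\Theta_\ell]$ contains the points
of $2^m$ independently, each with probability at most $1/4$. It lies in
$\cA_\ell$ with probability at least $2^{-|F_\ell|}$. As $\cA_\ell$ is closed
under supersets, $\mu(\cA_\ell)\geq2^{-|F_\ell|}$.

Hence $\mu(\cA_0)\mu(\cA_1)\geq2^{-t}>4^{-t}$. By \ref{cross} there are
outcomes $\lambda$ on side $0$ and $\lambda'$ on side $1$, giving the values
$\Theta_0$ and $\Theta_1$, such that
$\lambda^{-1}[\Theta_0]\cap(\lambda')^{-1}[\Theta_1]$ has fewer than $t$
elements. Finally, $r_0^\lambda$ forces that if $y\in\dot A$ then $\dot S$
captures $\lambda(y\rest m)$, and similarly on side $1$. So
$(r_0^\lambda,r_1^{\lambda'})$ forces that $\dot A^*\rest m$ is included in
that intersection.
\end{proof}

Given disjoint finite sets $J_k$, take $m$ above $J_0,\ldots,J_{t-1}$. If
$|A^*\rest m|<t$, then $|\Delta(A^*)\cap m|<t$, so $\Delta(A^*)$ misses one of
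these sets. Thus $\dot A^*$ is sparse. The remaining assertions follow from
\ref{sparse}, because $\bC$ embeds completely in $\bR$.
\end{proof}

One could try to escape by amalgamating only over $\bP$. Unless $\bP$ is
$\omega^\omega$--bounding, this does not help.

\begin{theorem}\label{overP}
In the situation of \ref{main}, suppose that $\bP$ is not
$\omega^\omega$--bounding. Then $\bR^4$ is weakly sour over the restriction of
$\RO(\bP)$ to some non-zero element.
\end{theorem}

\begin{proof}
By Shelah \cite{Sh480}, a Souslin ccc forcing which adds an unbounded real
adds a Cohen real. So there are a positive Borel set $E$ and a Borel map
$c:E\to2^\omega$ under which preimages of meager sets are in $\cI$, and
preimages of non-empty open sets are not. These properties are absolute.

In $\bV^\bR$ take a Borel set $B\subseteq E$ with $E\setminus B\in\cI$ which
misses all sets from $\cI$ coded in $\bV$. The analytic set $c[B]$ is nowhere
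meager, hence comeager. By the Jankov--von Neumann theorem there is a Borel
map $\Phi$ from a dense $G_\delta$ set into $B$ with $c(\Phi(z))=z$.

Let $\bQ=\bR^2\times\bC$, with $\dot\tau_\ell,a_y,a'_y$ as in the proof of
\ref{sparse}. In $\bQ\times\bR$ put $\dot x_\ell=\dot\Phi(\dot\tau_\ell)$,
where $\dot\Phi$ comes from the last factor. For each $\ell$, that factor and
$\dot\tau_\ell$ give a complete embedding of $\bC\times\bR$. Hence the ideal
of Borel sets $D$ with $\forces\dot x_\ell\notin D$ does not depend on $\ell$.
It includes the Borel sets from $\cI$, so by the ccc it is the restriction of
$\cI$ to a positive Borel set. Thus $\dot x_0,\dot x_1$ give complete
embeddings of one restriction of $\RO(\bP)$.

Each $(a_y,a'_y)$ is in the resulting amalgamation. Indeed, force with the
Cohen amalgamation above this pair, and then use one $\bR$--generic filter on
both sides; this gives $x_0=x_1$. As $\dot\tau_\ell=c(\dot x_\ell)$, by
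$(\boxplus)$ uncountably many of these pairs are pairwise incompatible.
\end{proof}

\subsection{Conclusions}

\begin{definition}
An {\em amalgamation class\/} is a class of ccc forcing notions (taken up to
equivalence) which contains $\bC$ and is closed under products and under
amalgamations over $\bC$.
\end{definition}

A product is an amalgamation over the trivial forcing. So the sweet forcing
notions form an amalgamation class \cite[\S7]{Sh176}, and so do the
topologically sweet ones \cite{St}.

\begin{proof}[Proof of the Main Theorem]
Assume (a). Then a Borel isomorphism, defined outside small sets, carries
$\cI$ to the meager ideal, and it does so in all generic extensions. The
composition of a sweet forcing with the Universal Meager forcing is sweet
\cite[\S7]{Sh176}. So the sweet forcing notions witness (b).

Assume (b) and apply it to $\bQ=\bC$, getting $\bR\in\cS$. Every amalgamation
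of $\bR^3$ with itself over $\bC$ is in $\cS$, so it is ccc. By \ref{main},
$\bP$ is equivalent to $\bC$.
\end{proof}

\begin{conclusion}
Suppose that in $\bV^\bC$ some iterably sweet forcing covers $\cI$. Then $\bP$
is equivalent to $\bC$.
\end{conclusion}

\begin{proof}
The composition of a topologically sweet forcing with an iterably sweet one is
equivalent to a topologically sweet forcing \cite{RS04}. Apply \ref{main}.
\end{proof}

\section{Neither sweet nor sour}

\subsection{Mild forcing notions}
The next property is a weak relative of the limits along finitely additive
measures of \cite{Sh592} and \cite{CMU}.

\begin{definition}
A set $W\subseteq\bQ$ is {\em $\varepsilon$--mild\/} if for every sequence
$\langle\mu_b:b<\omega\rangle$ of distributions on $W$, some condition forces
that $\mu_b(\Gamma)\geq1-\varepsilon$ for infinitely many $b$. The forcing
$\bQ$ is {\em mild\/} if for every $\varepsilon>0$ some dense subset of $\bQ$
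is a countable union of $\varepsilon$--mild sets.
\end{definition}

Adding weaker conditions to an $\varepsilon$--mild set keeps it
$\varepsilon$--mild. So the dense subset may be taken to be all of
$\RO(\bQ)\setminus\{0\}$.

Fix $\bH\in\omega^\omega$ with $\bH(n)\geq2^{2^{n+1}}$. Let $\bE$ consist of
the pairs $(w,\langle E_n:n\geq\lh(w)\rangle)$ such that
$w\in\prod_{n<\lh(w)}\bH(n)$, $E_n\subsetneq\bH(n)$, and
$(\exists k)(\forall^\infty n)(|E_n|\leq2^{kn})$. A stronger condition enlarges
the sets $E_n$ and extends $w$ by values outside them. The conditions with all
$E_n$ non-empty are dense. They form the creature forcing
$\bQ^*_{{\mathcal F}_0}(K,\Sigma)$ from the last Conclusion of \cite{RS04},
one of the topologically sweet forcing notions to which the conjecture refers.

\begin{proposition}\label{mildex}
The forcing notions $\bC$, $\bB$ and $\bE$ are mild. Mildness is preserved by
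finite support iterations of countable length.
\end{proposition}

\begin{proof}
For $\bC$ use singletons. For $\bB$, let $W$ consist of the sets of relative
measure at least $1-\varepsilon/2$ in a given basic open set. By Markov's
inequality each event $\mu_b(\Gamma)\geq1-\varepsilon$ has relative measure at
least $1/2$. So the limit superior of these events has positive measure.

For $\bE$, fix $k$ and $w$ such that
$2^{kn+n+1}/\varepsilon\leq\bH(n)/4$ for all $n\geq\lh(w)$. Let $W$ consist of
the conditions with stem $w$ and with $|E_n|\leq2^{kn}$ for all $n\geq\lh(w)$.
These sets cover a dense set. Given distributions $\mu_b$ on $W$, let
\[E^b_n=\big\{v\in\bH(n):\mu_b\{q:v\in E^q_n\}>\varepsilon2^{-n-1}\big\}.\]
Then $|E^b_n|\leq2^{kn+n+1}/\varepsilon$. Pass to a subsequence on which
$E_n^b$ is eventually equal to some $E_n^*$, for each $n$. We show that
$(w,\bar E^*)$ is as required.

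Let $(w',\bar E')$ be stronger; we may assume $|E'_n|\leq\bH(n)/4$ for all
$n\geq\lh(w')$. Take any $b$ so large that $E^b_n=E^*_n$ for
$\lh(w)\leq n<\lh(w')$. Extend $w'$ to $w''$ by values outside
$E'_n\cup E^b_n$. Make $w''$ so long that, beyond it, the union $E''_n$ of
$E'_n$ and of the sets $E^q_n$, for $q$ in the support of $\mu_b$, is a proper
subset of $\bH(n)$. Then $(w'',\bar E'')$ extends $(w',\bar E')$. It also
extends each such $q$ with $w''(n)\notin E^q_n$ for all
$n\in[\lh(w),\lh(w''))$, and these $q$ have mass at least $1-\varepsilon$.

For a composition, take an $\varepsilon$--mild set $W$ of the first forcing and
a name $\dot W'$ for an $\varepsilon$--mild set of the second. Consider the
pairs $(p,\dot q)$ with $p\in W$ and $p\forces\dot q\in\dot W'$. Countably
many such sets cover a dense set. Given distributions $\mu_b$ on one of them,
some condition forces that the event ``$p\in\Gamma$'' has $\mu_b$--mass at
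least $1-\varepsilon$ for infinitely many $b$. In the extension, condition
those $\mu_b$ on this event and apply the mildness of $W'$. This gives mass at
least $(1-\varepsilon)^2$ infinitely often. At a countable limit stage take
all the mild sets from the earlier stages.
\end{proof}

\subsection{Amalgamating mild forcing notions}

\begin{lemma}\label{safe}
Let $\bQ$ be mild, with a Cohen name $\dot\tau$. Suppose that $t^*$ is a
reduction of each $q_\alpha$ ($\alpha<\omega_1$). Then there are an uncountable
$Y\subseteq\omega_1$ and $t\supseteq t^*$ such that $t$ is a reduction of
$q_\alpha\wedge q_\beta$ for all $\alpha,\beta\in Y$.
\end{lemma}

\begin{proof}
Work in $\RO(\bQ)$. We may assume that all $q_\alpha$ force
$t^*\seg\dot\tau$ and lie in one $\frac14$--mild set. Say that
$I\subseteq\omega_1$ is {\em $t$--free\/} if
$q_\alpha\wedge q_\beta\wedge\lbv t\seg\dot\tau\rbv\neq0$ for all distinct
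$\alpha,\beta\in I$. If the lemma fails, then
\begin{enumerate}
\item[$(\otimes)$] for each uncountable $Y$ and each $t\supseteq t^*$, there is
$t'\supseteq t$ such that $Y$ is not $t'$--free.
\end{enumerate}
Let $\langle s_k:k<\omega\rangle$ list the extensions of $t^*$.

\begin{claim}
There are $t_k\supseteq s_k$ such that, for every $b$, no co-countable subset
of $\omega_1$ is a union $\bigcup_{k<b}I_k$ with each $I_k$ being $t_k$--free.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that $t_k$ has been chosen for $k<b$, but no $t_b\supseteq s_b$ works.
There are only countably many candidates, so one co-countable set $Z$ has a
cover $\bigcup_{k\leq b}I_k$ for each of them. Let $c\supseteq s_b$ be a Cohen
real over $\bV$. By compactness, in $\bV[c]$ the set $Z$ has a cover in which
$I_k$ is $t_k$--free for $k<b$, and $I_b$ is $(c\rest n)$--free for all $n$.

If $I_b$ were uncountable, a single condition $t\supseteq s_b$ would force this
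freeness and also force some uncountable $Y\in\bV$ into $I_b$. That
contradicts $(\otimes)$. So a final segment of $\omega_1$ is covered by the
$I_k$ for $k<b$. By compactness it has such a cover in $\bV$, contrary to the
choice of $t_0,\ldots,t_{b-1}$.
\end{proof}

By compactness, for each $b\geq1$ some finite $F_b\subseteq\omega_1$ has no
such cover. We claim that there is a distribution $\mu_b$ on $F_b$ with
$\mu_b(I)\leq1/2$ whenever $k<b$ and $I$ is $t_k$--free. If not, the minimax
theorem gives a distribution on such pairs $(k,I)$ under which every
$\alpha\in F_b$ is in $I$ with probability greater than $1/2$. Let $I_k$ be
the set of those $\alpha$ for which this probability, conditioned on $k$, is
greater than $1/2$. The sets $I_k$ cover $F_b$. Any two points of $I_k$ lie in
a common $t_k$--free set, so $I_k$ is $t_k$--free. This contradicts the choice
of $F_b$.

Some condition forces that $A=\{\alpha:q_\alpha\in\Gamma\}$ satisfies
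$\mu_b(A)\geq3/4$ for infinitely many $b$. In such an extension
$t^*\seg\tau$, so $t_k\seg\tau$ for some $k$, by genericity. Then $A$ is
$t_k$--free, and $\mu_b(A)\leq1/2$ for all $b>k$. This is a contradiction.
\end{proof}

\begin{theorem}\label{knaster}
Every amalgamation of two mild forcing notions over $\bC$ has the Knaster
property.
\end{theorem}

\begin{proof}
Given $\omega_1$ pairs, we may assume that one $t^*$ is a reduction of all
their coordinates. Apply \ref{safe} to the first coordinates. Then apply it to
the second coordinates, starting from the resulting $Y$ and $t$. For any two
of the remaining pairs, the two coordinatewise meets have a common reduction.
So these pairs are compatible.
\end{proof}

\subsection{Conclusions}

\begin{conclusion}
No finite iteration of $\bE$ is sour, or even weakly sour, over Cohen. So the
conjecture of \cite{RS04} on sourness over Cohen is false.
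\end{conclusion}

\begin{proof}
By \ref{mildex} and \ref{knaster} the amalgamations are ccc. A generic filter
for one of them gives $G_0,G_1$ with the same Cohen real, and $\omega_1$ is
preserved.
\end{proof}

\begin{conclusion}
The forcing $\bC*\dot\bB$ is not weakly sour over Cohen, and it is not
equivalent to a topologically sweet forcing.
\end{conclusion}

\begin{proof}
It is mild, which gives the first assertion. In a topologically sweet forcing
every uncountable family contains a sequence converging to one of its members,
and so it has an infinite subfamily with an upper bound.

Let $\bC$ add a generic sequence of functions
$\lambda_n:2^{m_n}\to\{1,\ldots,2^{n+2}\}$, with the $m_n$ also chosen
generically. Let $\dot\bB$ add a random $r\in\prod_n\{1,\ldots,2^{n+2}\}$. For
$y\in2^\omega\cap\bV$ let $q_y$ be the event
$(\forall n)(r(n)\neq\lambda_n(y\rest m_n))$; its measure is at least $1/2$.
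For every infinite $Y\in\bV$, some $\lambda_n$ maps $Y\rest m_n$ onto
$\{1,\ldots,2^{n+2}\}$. So $\{q_y:y\in Y\}$ has no upper bound.
\end{proof}

\section{Scattered trees}

\subsection{A sweet forcing followed by a mild one}
The conditions of $\Qsc$ are pairs $(N,C)$, where $N<\omega$ and
$C\subseteq2^\omega$ is non-empty, closed and countable. We let
$(N',C')\geq(N,C)$ if $N'\geq N$, $C'\supseteq C$ and $C'\rest N=C\rest N$.
This forcing is sweet and iterably sweet \cite{RS06}. Let $\dot T$ name the
closure of the union of the sets $C$ in the generic filter.

\begin{lemma}\label{mazur}
Let $\langle J_k:k<\omega\rangle$ be pairwise disjoint finite sets, let
$\varepsilon>0$ and let $q\in\Qsc$. There are $q'\geq q$, a rational
distribution $w$ on $\omega$ and clopen sets $U_k\subseteq2^\omega$ such that
\begin{enumerate}
\item[(a)] $w\{k:y\in U_k\}\geq1-\varepsilon$ for all $y\in2^\omega$, and
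\item[(b)] $q'\forces\Delta(\dot T\cap U_k)\cap J_k=\emptyset$ whenever
$w(k)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose intervals $[a_k,b_k)\supseteq J_k$ with $a_k\to\infty$. Let $q=(N,C)$
and enumerate $C$. For $\sigma\in C\rest a_k$ let $y^\sigma$ be the first
member of $C$ extending $\sigma$. Let $U_k$ be the set of all $y$ such that
either $y\rest b_k\notin C\rest b_k$, or $y\rest b_k=y^\sigma\rest b_k$ for
$\sigma=y\rest a_k$.

Every $y$ lies in almost all $U_k$. If $y\notin C$, this is because $C$ is
closed. If $y\in C$, it is because $y\rest a_k$ eventually separates $y$ from
its predecessors in the enumeration. So the characteristic functions of the
$U_k$ converge weakly to $1$ in the Banach space $C(2^\omega)$, and Mazur's
theorem gives $w$ satisfying (a). Let $q'=(N',C)$, where $N'\geq N$ exceeds
$b_k$ for all $k$ in the support of $w$.
\end{proof}

\begin{theorem}
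The forcing $\Qsc*\dot\bC*\dot\bB$ has a sparse name. Hence no amalgamation
class containing the sweet forcing notions is closed under composition with
the random forcing.
\end{theorem}

\begin{proof}
Let the Cohen real be a generic sequence $\langle w_n:n<\omega\rangle$, where
$w_n$ is a rational distribution on clopen sets which covers each point of
$2^\omega$ with probability at least $1-2^{-n-2}$. Let the random real choose
independent clopen sets $\dot O_n$ with the laws $w_n$. Put
$\dot A=\bV\cap\dot T\cap\bigcap_n\dot O_n$. For each $y\in2^\omega\cap\bV$ we
can force $y\in\dot T$, and then $y\in\dot A$ has probability at least $1/2$.

Suppose we are given a condition and a sequence of sets $J_k$. Let $n$ be the
length of the Cohen part of the condition. Apply \ref{mazur} with
$\varepsilon=2^{-n-2}$, and let $w_n$ be the resulting distribution on the sets
$U_k$. Then extend the condition to decide $\dot O_n$. By (b) it forces
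$\Delta(\dot A)\cap J_k=\emptyset$ for some $k$. The last assertion follows
from \ref{sparse}.
\end{proof}

\subsection{Iterations of the Hechler forcing}
A {\em test\/} is a pair $t=(w,\pi)$, where $w$ assigns non-negative weights of
total at most $1$ to the integers, and $\pi:2^{<\omega}\to2$. Its {\em score\/}
on $y\in2^\omega$ is
\[t(y)=\sum\{w(k):y(k)=\pi(y\rest k)\}.\]
The test is {\em finite\/} if $w$ is rational with finite support. We ignore
the values of $\pi$ at levels of weight $0$, so there are countably many finite
tests. A sequence $\langle t_n:n<\omega\rangle$ is {\em escaping\/} if the
weights of $t_n$ vanish below $n$. A real $y$ {\em defeats\/} it if
$\liminf_nt_n(y)=0$. By approximation, every escaping sequence is defeated by
the same reals as some escaping sequence of finite tests. These reals form a
comeager set.

Call $\bQ$ {\em good\/} if for each name for an escaping sequence of finite
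tests there are countably many escaping sequences in $\bV$ such that every
$y\in\bV$ defeating all of them is forced to defeat the named sequence. This
is an instance of the preservation scheme of Judah and Shelah \cite{JS}.

\begin{lemma}\label{good}
Every finite support iteration of the Hechler forcing is good.
\end{lemma}

\begin{proof}
Goodness passes to complete subforcings and to compositions of ccc forcing
notions. Limits of uncountable cofinality add no new reals. At a limit of
countable cofinality, fix a cofinal sequence of stages. At each of them take an
interpretation of the name along an increasing sequence of conditions of the
remaining iteration. If a condition from that stage forces
$(\forall n\geq m)(\dot t_n(y)\geq1/m)$, then it forces the same for the
interpretation. So the countably many sequences attached to these
interpretations suffice. Interpretations above each condition show that $\bC$
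is good.

The Hechler forcing embeds completely in the composition of the tree Hechler
forcing with $\bC$, since a dominating real followed by a Cohen real gives
Hechler generics (Truss \cite{Tr}). So it remains to treat the tree version.
Its conditions are the subtrees of $\omega^{<\omega}$ which branch co-finitely
above their stems. We use a rank argument in the style of \cite{BD}.

Fix $n$. A stem $s$ has rank $0$ if some condition with stem $s$ decides
$\dot t_n$. It has rank at most $\alpha$ if infinitely many
$s\conc\langle j\rangle$ have rank less than $\alpha$. Every stem has a rank,
for otherwise the unranked stems would give a condition with no extension
deciding $\dot t_n$. Define tests $t^s_n$ by induction on the rank. At rank
$0$ take the decided value. At a positive rank choose $j_\ell\to\infty$ such
that the stems $s\conc\langle j_\ell\rangle$ have smaller ranks and their
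tests converge pointwise, and let $t^s_n$ be the limit.

Cut the weights of $t_n^{s\conc\langle j_\ell\rangle}$ at a point $m_\ell$.
If $m_\ell\to\infty$ slowly enough, then the scores of the parts below the cuts
converge uniformly to the score of $t^s_n$. After passing to a subsequence,
the parts above the cuts form an escaping sequence. If $y$ defeats it, then
\[\liminf_\ell t_n^{s\conc\langle j_\ell\rangle}(y)\leq t^s_n(y).\]
Also, for each $s$ the sequence $\langle t^s_n:n<\omega\rangle$ is escaping.

Let $y$ defeat all these countably many sequences. Given a condition with stem
$s$ and $\varepsilon>0$, there are arbitrarily large $n$ with
$t^s_n(y)<\varepsilon$. For such an $n$, move inside the condition to stems of
smaller and smaller rank, keeping the score below $\varepsilon$, until the rank
is $0$. Conditions with the same stem are compatible, so an extension of the
given condition forces $\dot t_n(y)<\varepsilon$.
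\end{proof}

\begin{theorem}
No finite support iteration of the Hechler forcing adds a $\Qsc$--generic
filter over $\bV$.
\end{theorem}

\begin{proof}
Suppose that such an extension contains a generic set $T$. For each $n$, apply
\ref{mazur} with $J_k=\{n+k\}$ and $\varepsilon=1/2$. On $T\cap U_k$ the value
$y(n+k)$ is determined by $y\rest(n+k)$. So there is a finite test $t_n$, with
no weight below $n$, whose score is at least $1/2$ on all of $T$. No member of
$T$ defeats $\langle t_n:n<\omega\rangle$.

By \ref{good} there is a comeager set $D$ in $\bV$ all of whose members in
$\bV$ defeat this sequence. But any condition $(N,C)$ can be extended by
adding a point of $D$ to $C$. So $T$ contains such a point, a contradiction.
\end{proof}

\section{Epilogue}
For the amalgamation method, the dividing line among Souslin ccc ideals has
the meager ideal on one side and all the others on the other side. For forcing
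notions the picture is less tidy. There are definable ccc forcing notions
which are neither topologically sweet nor weakly sour over Cohen, and weak
sourness can arise by composing a sweet forcing with a mild one.

In the proof of \ref{main} the two coverings are mutually generic, so neither
can adjust to the other. Closure under products provides this independence.
We do not know whether the regularity of projective sets provides it by
itself. So the following form of the last problem of \cite{RS04} is not
settled here.

\begin{problem}
Let $\bP$ be as in \ref{context} and not equivalent to $\bC$. If every
projective set is Borel modulo $\cI$, must $\omega_1$ be inaccessible in
${\bf L}$?
\end{problem}

By the Main Theorem, a negative answer cannot come from repeating Shelah's
construction with another notion of sweetness. For
$\omega^\omega$--bounding $\bP$ it might still come from amalgamating over
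$\bP$ alone.

\begin{problem}
Does \ref{overP} hold for $\omega^\omega$--bounding $\bP$, if $\bR$ is allowed
to cover $\cI$ several times in succession?
\end{problem}

\begin{problem}
Is the Baire property of all projective sets, together with the existence of a
random real over every ${\bf L}[a]$, consistent relative to {\rm ZFC}?
\end{problem}

\end{document}
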